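\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PHP}{\mathit{PHP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NPP}{\mathbf{NP}^{\mathbf{PosSLP}}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\DeclareMathOperator{\re}{Re}

\title{Short Witnesses for the Polyhedron-Hitting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Polyhedron-Hitting Problem asks whether some iterate $A^nx$ of a rational
vector under a rational matrix lies in a given polyhedron. Chonev, Ouaknine and
Worrell placed it in $\PSPACE$ when the polyhedron has dimension at most two,
and when the ambient space has dimension three. We give a short proof of their
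theorem by showing that an orbit which meets such a target does so within
exponentially many steps. The one deep ingredient is Baker's lower bound for
$|\gamma^n-z|$. We need neither $p$-adic linear forms in logarithms nor earlier
results on subspace targets. The resulting algorithm does no computation with
algebraic numbers, and runs in $\NPP$.
\end{abstract}

\section{Introduction}

A matrix $A\in\Q^{m\times m}$ and a vector $x\in\Q^m$ determine an
\textbf{orbit} $x,Ax,A^2x,\ldots$, and one may ask whether this orbit visits a
prescribed target. For a single point, the question goes back to
Harrison~\cite{Har69}, and Kannan and Lipton answered it in polynomial
time~\cite{KL86}. For a hyperplane, it is Skolem's Problem on the zeros of
linear recurrence sequences. For linear subspaces of dimension at most three,
it was shown decidable by Chonev, Ouaknine and Worrell~\cite{COW16}.

The same authors studied polyhedral targets in~\cite{COW15}. This
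\textbf{Polyhedron-Hitting Problem} expresses the termination of a linear loop
on a given input, a question raised in~\cite{LY92,Bra06}. Their main theorem
gives a $\PSPACE$ algorithm for targets of dimension at most two in any ambient
space, and for all targets in $\Q^3$. In this paper we give a simpler proof of
that theorem. It yields the somewhat sharper bound shown in
Fig.~\ref{fig:results}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $m=k$ & $m>k$\\ \hline
$k=1,2$ & $\NPP$ & $\NPP$\\ \hline
$k=3$ & $\NPP$ & $S_5$\\ \hline
$k\geq4$ & $D$ & $D$ and $S_{k+1}$\\ \hline
\end{tabular}
\caption{Targets of dimension $k$ in $\Q^m$. The upper bounds are $\PSPACE$
in~\cite{COW15}. The entries $S_d$ and $D$ stand for that paper's reductions
from Skolem's Problem of order $d$ and from Diophantine approximation
(Sec.~\ref{sec:hard}).}
\label{fig:results}
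\end{figure}

The original proof cuts a planar target into triangles, strips and cones, and
lifts each piece to a three-dimensional linear subspace. It then invokes the
bounds of~\cite{COW16}, which rest on both the archimedean and the $p$-adic
theory of linear forms in logarithms. The configurations of eigenvalues left
over are treated one at a time, using a decision procedure for simultaneous
positivity and the existential theory of the reals. Later papers handle
semialgebraic targets in dimension three~\cite{AOW19,KOW20}, semialgebraic
targets inside a three-dimensional subspace~\cite{KLO22,Kar23}, and larger
subspaces~\cite{BV26}. To our knowledge, every earlier treatment of planar
targets in arbitrary ambient dimension goes through three-dimensional
subspaces, and so through a problem containing Skolem's Problem of order four.

Our observation is that an affine plane is much easier than a general
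three-dimensional subspace. If $A^nx$ lies in a plane, then any two eigenvalues
$\lambda,\mu$ satisfy a relation
$d\mu^n=a\lambda^n+b\overline{\lambda}^n+c$. Taking absolute values removes the
argument of $\mu$ and leaves an equation in a single angle, to which Baker's
Theorem applies directly. It follows that an orbit can meet a plane at a late
time only if $A$ rotates through essentially one angle. In $\Q^3$ this is
automatic, so one argument finishes both halves of the theorem.

The remaining ideas have precedents. Lemma~\ref{lem:sign} is a variant of the
dominant-term lemmas of~\cite{COW15,AOW19}. The estimate for the time a
rotation takes to enter an arc is due to Karimov, Ouaknine and
Worrell~\cite[Lemma~2]{KOW20}. Short relations among powers of eigenvalues are
obtained by elimination in~\cite{COW16,BV26}, and our use of absolute values is
akin to the classical treatment of three dominant roots~\cite{MST84,Ver85}.
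Checking a guessed exponent with a $\mathbf{PosSLP}$ oracle is a step of the
algorithm in~\cite{COW15}. We prove what we use of these ideas, and import only
Baker's Theorem, the $\PSPACE$ bound for $\mathbf{PosSLP}$, and textbook facts.

Two recent announcements bear on Fig.~\ref{fig:results}: that Skolem's Problem
is decidable at every order (by Alp\"oge, as reported in~\cite{MW}), and that
the existential theory of the reals lies in the counting
hierarchy~\cite{OAI26}. We have not checked them and use neither. We leave open
whether $\NPP$ can be lowered further.

\section{Polyhedron-Hitting Problem}

An instance consists of $A\in\Q^{m\times m}$, $x\in\Q^m$ and a polyhedron
$P=\{y: v_i^Ty\geq c_i\text{ for all }i\}$, given by finitely many rational
inequalities. A \emph{witness} is an $n\in\mathbb{N}$ with $A^nx\in P$, and the
question is whether one exists. We write $\PHP(m,k)$ for the problem restricted
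to targets whose affine hull has dimension $k$.

Throughout, $s\geq2$ is the bit size of the instance, and $\poly$ denotes a
positive quantity at most $s^c$ for some absolute constant $c$. A statement
holds for \emph{large} $n$ if it holds beyond some threshold $2^{\poly}$. An
algebraic number is \emph{small} if its degree and its logarithmic Weil height
are at most $\poly$. The eigenvalues of $A$ are small, a bounded number of
algebraic operations preserves smallness, and a non-zero small number has
modulus between $2^{-\poly}$ and $2^{\poly}$. These standard facts are recalled
in Appendix~\ref{app:alg}.

\subsection{Decidability results}

The theorem of~\cite{COW15}, with the sharper bound, reads as follows.

\begin{theorem}\label{thm:main}
If $k\leq2$ or $m=k=3$, then $\PHP(m,k)$ is in $\NPP$, and hence in $\PSPACE$.
For $k\leq2$ this holds with $m$ as part of the input.
\end{theorem}

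We deduce it from a bound on the least witness.

\begin{theorem}\label{thm:witness}
Suppose that $\dim P\leq2$ or $m\leq3$. If there is a witness, then there is
one that is at most $2^{\poly}$.
\end{theorem}

The bound has to be exponential, as the instance $A=1+2^{-b}$, $x=1$,
$P=[2,\infty)$ shows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Guess a witness $n\leq2^{\poly}$ in binary. Scale the $v_i,c_i$ to be integral,
and let $q>0$ be a common denominator for $A$ and $x$. We must check that the
integers $v_i^T(qA)^n(qx)-c_iq^{n+1}$ are non-negative. By repeated squaring,
they are computed by circuits of polynomial size over $\{+,-,\times\}$.
Deciding the sign of such a circuit is the problem $\mathbf{PosSLP}$, which
lies in the counting hierarchy~\cite{ABKM09}, and so in $\PSPACE$.
\end{proof}

Call an instance \emph{cyclic} if $A$ is invertible and
$x,Ax,\ldots,A^{m-1}x$ is the standard basis. Say that an eigenvalue
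$\lambda\neq0$ \emph{rotates} if $\lambda/|\lambda|$ is not a root of unity.
Say that $A$ \textbf{has one angle} if
\begin{enumerate}
\item[(i)] every rotating eigenvalue is a simple root of the characteristic
polynomial, and
\item[(ii)] for any rotating eigenvalues $\lambda,\mu$, one of $\mu/\lambda$
and $\mu/\overline{\lambda}$ is a root of unity.
\end{enumerate}
This includes the case in which no eigenvalue rotates. The next two
propositions are proved in Sections~\ref{sec:plane} and~\ref{sec:simpos}.

\begin{proposition}\label{prop:plane}
If a cyclic instance with $\dim P\leq2$ has a large witness, then $A$ has one
angle.
\end{proposition}

\begin{proposition}\label{prop:angle}
If $A$ is invertible and has one angle, and there is a witness, then there is
one that is at most $2^{\poly}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
We may assume there is no witness below $m$, and replace $x$ by $A^mx$. The
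span $U$ of the new orbit lies in the image of $A^m$, so $A$ is invertible on
$U$. If $U=0$, the orbit is constant and we are done. Otherwise, rewrite $A|_U$
and $P\cap U$ in the basis $x,Ax,\ldots,A^{\dim U-1}x$. This gives a cyclic
instance of polynomial size, and increases neither $m$ nor $\dim P$.

If $m\leq3$, then $A$ has one angle: rotating eigenvalues are non-real, and a
real polynomial of degree at most three has at most two non-real roots, counted
with multiplicity. If $\dim P\leq2$, then by Proposition~\ref{prop:plane}
either the least witness is at most $2^{\poly}$ or $A$ has one angle. Now apply
Proposition~\ref{prop:angle}.
\end{proof}

\subsection{Hardness results}\label{sec:hard}

This subsection is not needed for Theorem~\ref{thm:main}. It recalls the
reductions of~\cite{COW15} that fill the rest of Fig.~\ref{fig:results}, and
that show what happens without (i) or (ii). Appending a zero coordinate and
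using the target $P\times\{0\}$ or $P\times\Q$ reduces $\PHP(m,k)$ to
$\PHP(m+1,k)$ and to $\PHP(m+1,k+1)$. So three cases suffice.

\textbf{Hyperplanes.} If $u$ is a rational recurrence sequence of order $d$,
the vectors $(u(n),\ldots,u(n+d-1))$ form an orbit. The target $y_1=0$ reduces
Skolem's Problem of order $d$ to $\PHP(d,d-1)$.

\textbf{Two angles.} At order five, the classical methods decide Skolem's
Problem except when the roots are simple, of the form
$\lambda,\overline\lambda,\mu,\overline\mu,\rho$ with
$|\lambda|=|\mu|>|\rho|>0$~\cite{OW12}. Galois automorphisms preserve the
relation $\lambda\overline\lambda=\mu\overline\mu$, so by comparing moduli they
fix $\rho$. Hence $\rho$, and the coefficient $c$ of $\rho^n$ in $u(n)$, are
rational. The sequence $u(n)\rho^{-n}-c$ is then rational of order four, and
the target $y_1=-c$ gives an instance of $\PHP(4,3)$.

\textbf{A repeated angle.} Let $e^{i\varphi}\in\Q(i)$, and write $[\theta]$ for
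the distance from $\theta$ to $2\pi\mathbb{Z}$. An algorithm for $\PHP(4,4)$
would make $\inf_{n\geq1}n[n\varphi]$ computable; this number is $2\pi$ times
the approximation type of $\varphi/2\pi$. Indeed, the vectors
$(\cos n\varphi,\sin n\varphi,n\cos n\varphi,n\sin n\varphi)$, for
$n\geq N\geq1$, form a rational orbit. For rational $a>0$, the $n$-th vector
satisfies $|y_4|\leq ay_1$ exactly when $[n\varphi]\leq\arctan(a/n)$. Put
$M=\inf_{n\geq N}n[n\varphi]$, which is at most $2\pi$ by Dirichlet's Theorem.
If the target is hit then $M\leq a$, and if not then $M\geq a-a^3/(3N^2)$.
Bisection on $a\in(0,7]$ therefore locates $M$ to within $O(N^{-2})$, and the
terms with $n<N$ can be approximated directly.

\section{Dominant Terms}\label{sec:sign}

Both propositions rest on one lemma. Let $\gamma$ be a small number on the unit
circle that is not a root of unity. A \emph{$\gamma$-sum} is an expression
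\[
u(n)=\sum_{i=1}^{R} n^{j_i}\rho_i^n\,T_i(\gamma^n),
\qquad
T_i(z)=\sum_{l=-2}^{2}a_{i,l}z^l\neq0,
\]
with the following properties:
\begin{itemize}
\item $R$ and the $j_i$ are non-negative integers at most $\poly$, and the
$\rho_i>0$ and the $a_{i,l}$ are small;
\item $a_{i,-l}=\overline{a_{i,l}}$, so that $T_i$ is real on the unit circle;
\item $T_i$ is constant whenever $j_i>0$;
\item the pairs $(\rho_i,j_i)$ are distinct and listed in decreasing
lexicographic order.
\end{itemize}
The sum is \emph{empty} if $R=0$. Otherwise we call $T_1$ its \emph{leading
polynomial}.

\begin{lemma}\label{lem:sign}
If $u$ is a non-empty $\gamma$-sum, then for large $n$ the numbers $u(n)$ and
$T_1(\gamma^n)$ are non-zero and have the same sign.
\end{lemma}

\begin{proof}
Factor $z^2T_1(z)=a\prod_l(z-z_l)$. There are at most four factors, and
$a\neq0$ and the $z_l$ are small. For large $n$ we have $\gamma^n\neq z_l$ by
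Lemma~\ref{lem:power}, so Baker's bound~\eqref{eq:baker} applies to each
factor. Thus
\[
|T_1(\gamma^n)|\geq n^{-C}
\]
for some $C\leq\poly$, which we take to exceed every $j_i$. Choose
$B\leq2^{\poly}$ such that $|T_i|\leq B$ on the unit circle for all $i$,
$\rho_i/\rho_1\leq1-1/B$ whenever $\rho_i<\rho_1$, and $|T_1|\geq1/B$ if $T_1$
is constant.

For $i>1$, consider the modulus of the ratio of the $i$-th term of $u(n)$ to
the first. If $\rho_i<\rho_1$, it is at most $Bn^{2C}e^{-n/B}$. If
$\rho_i=\rho_1$, then $j_1>j_i\geq0$, so $T_1$ is constant and the ratio is at
most $B^2/n$. Both bounds are below $1/R$ for large $n$, so the first term
determines the sign.
\end{proof}

\section{Planar Targets}\label{sec:plane}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $n$ be a large witness. Let $\lambda,\mu$ be rotating eigenvalues, possibly
equal, and let $j+1$ be the multiplicity of $\mu$. We must show that $j=0$, and
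that $\mu/\lambda$ or $\mu/\overline\lambda$ is a root of unity.

Let $\phi(t)$ be any of the sequences $\lambda^t$, $\overline\lambda^t$,
$t^j\mu^t$. Since the instance is cyclic,
\begin{equation}\label{eq:coord}
\phi(t)=\bigl(\phi(0),\ldots,\phi(m-1)\bigr)\,A^tx .
\end{equation}
Indeed, the two sides agree for $t<m$, and both satisfy the recurrence given by
the characteristic polynomial of $A$.

As $\dim P\leq2$, we can write $A^nx=p_0+y_1p_1+y_2p_2$, where the $p_l$ are
rational vectors of polynomial size (Appendix~\ref{app:poly}).
By~\eqref{eq:coord}, each of the four numbers
$1,\lambda^n,\overline\lambda^n,n^j\mu^n$ is then a linear combination of
$1,y_1,y_2$. The coefficients are small, since each has polynomial height and
lies in the field generated by one eigenvalue. Four vectors in $\mathbb{C}^3$
are linearly dependent, so Cramer's rule gives small numbers $a,b,c,d$, not all
zero, with
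\begin{equation}\label{eq:rel}
d\,n^j\mu^n=a\lambda^n+b\overline\lambda^n+c .
\end{equation}

Put $r=|\lambda|$ and $\gamma=\lambda/r$. Taking squared moduli
in~\eqref{eq:rel} shows that $n$ is a zero of
\[
u(t)=r^{2t}\Bigl(|a|^2+|b|^2+2\re\bigl(a\overline b\,\gamma^{2t}\bigr)\Bigr)
+2r^t\re\bigl((a\overline c+\overline bc)\gamma^t\bigr)
+|c|^2-|d|^2\,t^{2j}|\mu|^{2t}.
\]
Once like terms are collected, this is a $\gamma$-sum. It has a large zero, so
by Lemma~\ref{lem:sign} it is empty: all its terms cancel.

The powers $\gamma^{2t}$ and $\gamma^t$ each occur only once, so
$a\overline b=0$ and $a\overline c+\overline bc=0$. Hence at most one of
$a,b,c$ is non-zero, and~\eqref{eq:rel} becomes
\[
d\,n^j\mu^n=w\nu^n,\qquad \nu\in\{\lambda,\overline\lambda,1\},
\]
with $w$ small. The numbers $d$ and $w$ are not both zero, so neither is. The
last term of $u$ is thus non-zero, and it can cancel only if $j=0$. Then
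$(\mu/\nu)^n=w/d$ is small while $n$ is large, so $\mu/\nu$ is a root of unity
by Lemma~\ref{lem:power}. Finally, $\nu\neq1$ because $\mu$ rotates.
\end{proof}

\section{Simultaneous Positivity}\label{sec:simpos}

It remains to make all the sequences $v_i^TA^nx-c_i$ non-negative at an early
time when $A$ has one angle. The dimensions of $P$ and of the ambient space
play no role here.

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
Let $\gamma=\lambda/|\lambda|$ for some rotating eigenvalue $\lambda$, or
$\gamma=(3+4i)/5$ if there is none. Let $\Lambda$ consist of $1$ and the
eigenvalues of $A$. By (ii), every $\mu\in\Lambda$ has a unique expression
\[
\mu=|\mu|\,\omega_\mu\,\gamma^{\kappa_\mu},
\qquad \kappa_\mu\in\{-1,0,1\},\quad \omega_\mu\text{ a root of unity}.
\]
Each $\omega_\mu$ is small, so has polynomial order. These orders therefore
have a common multiple $L$ with $2\leq L\leq2^{\poly}$. Fix a witness $n_0$.
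From now on we consider only $n\equiv n_0\pmod L$, so that
$\omega_\mu^n=\omega_\mu^{n_0}$.

\textbf{Each constraint is a $\gamma$-sum.} By Appendix~\ref{app:lrs}, a
constraint has the closed form
$v^TA^nx-c=\sum_{\mu,j}b_{\mu,j}n^j\mu^n$, with $\mu$ ranging over $\Lambda$.
On our residue class, the coefficient of $n^j\rho^n\gamma^{\kappa n}$ is
\[
a=\sum_{\mu\in K}b_{\mu,j}\,\omega_\mu^{n_0},
\qquad K=\{\mu\in\Lambda:|\mu|=\rho,\ \kappa_\mu=\kappa\}.
\]
By (i), $a=0$ if $j>0$ and $\kappa\neq0$. Replacing $\kappa$ by $-\kappa$
conjugates $a$. The height of $a$ is polynomial, as roots of unity have height
zero. To bound its degree, fix $\nu\in K$ and write
\[
a=\omega_\nu^{n_0}\sum_{\mu\in K}b_{\mu,j}\,(\mu/\nu)^{n_0}.
\]
The set $K$ consists of those $\mu\in\Lambda$ for which $\mu/\nu$ is a root of
unity. An automorphism of $\overline\Q$ fixing $\nu$ therefore permutes $K$,
and by~\eqref{eq:galois} it permutes the summands. Hence
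$a\in\Q(\nu,\omega_\nu)$. So $a$ is small, with bounds independent of $n_0$,
and we have a $\gamma$-sum.

\textbf{Late witnesses are described by arcs.} A constraint whose sum is empty
holds on the whole residue class. Let $G$ be the open subset of the unit circle
on which the leading polynomials of all the other constraints are positive. By
Lemma~\ref{lem:sign}, there is $N\leq2^{\poly}$ such that
\begin{equation}\label{eq:arc}
A^nx\in P\iff\gamma^n\in G
\qquad\text{for all } n>N \text{ with } n\equiv n_0\pmod L .
\end{equation}
If $n_0\leq N$ we are done. Otherwise $G$ is non-empty. Its boundary points are
zeros of leading polynomials, so they are small, and distinct ones are at least
$2^{-\poly}$ apart. Hence $G$ contains an open arc of length
$\varepsilon\geq2^{-\poly}$.

\textbf{The arc is reached early.} By the pigeonhole principle, there is an
integer $q$ with $1\leq q\leq\lceil2\pi/\varepsilon\rceil$ such that
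$\gamma^{qL}=e^{i\delta}$ with $|\delta|<\varepsilon$. Since
$\gamma^{qL}\neq1$, Baker's bound~\eqref{eq:baker} gives
\[
|\delta|\geq|\gamma^{qL}-1|\geq(qL)^{-\poly}\geq2^{-\poly}.
\]
Let $n_1$ be the least integer above $N$ in our residue class. The points
$\gamma^{n_1+tqL}$, for $0\leq t\leq\lceil2\pi/|\delta|\rceil$, go round the
circle in steps shorter than $\varepsilon$, so one of them lies in $G$.
By~\eqref{eq:arc} its exponent is a witness, and that exponent is at most
$N+L+qL\lceil2\pi/|\delta|\rceil\leq2^{\poly}$.
\end{proof}

\appendix
\section{Preliminaries}

\subsection{Polyhedra}\label{app:poly}

The affine hull of a non-empty polyhedron is obtained by turning some of its
defining inequalities into equations and dropping the
others~\cite[Sec.~8.2]{Sch86}. If $\dim P\leq2$, Gaussian elimination thus
gives rational vectors $p_0,p_1,p_2$ of polynomial size, possibly zero, with
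$P\subseteq p_0+\mathrm{span}\{p_1,p_2\}$.

\subsection{Algebraic numbers}\label{app:alg}

If $\alpha$ has minimal polynomial $a_0\prod_{i=1}^D(X-\alpha_i)$ over
$\mathbb{Z}$, its logarithmic Weil height is
\begin{equation}\label{eq:height}
h(\alpha)=\frac1D\log\Bigl(|a_0|\prod_{i=1}^D\max\{1,|\alpha_i|\}\Bigr).
\end{equation}
We use the following standard properties; see~\cite[Ch.~3]{Wal00}.
\begin{itemize}
\item For $\alpha\neq0$ and $n\in\mathbb{Z}$, we have
$h(\alpha^n)=|n|\,h(\alpha)$ and $\bigl|\log|\alpha|\bigr|\leq D\,h(\alpha)$.
\item If $F\in\mathbb{Z}[X_1,\ldots,X_r]$ is non-zero and $\|F\|_1$ is the sum
of the moduli of its coefficients, then
$h(F(\beta_1,\ldots,\beta_r))\leq\log\|F\|_1+\sum_i(\deg_{X_i}F)\,h(\beta_i)$.
\item A root of a non-zero polynomial with coefficients
$\beta_0,\ldots,\beta_r$ has height at most $\log2+\sum_ih(\beta_i)$.
\end{itemize}
Consequently, sums, products and determinants of polynomially many numbers of
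polynomial height have polynomial height. The eigenvalues of $A$ are small.
Smallness is preserved by a bounded number of field operations, conjugations,
and extractions of roots of polynomials of bounded degree; in particular
$|\alpha|$ is small if $\alpha$ is. A non-zero small number has modulus between
$2^{-\poly}$ and $2^{\poly}$, so distinct small numbers are at least
$2^{-\poly}$ apart. A root of unity of order $r$ has degree at least
$\sqrt{r/2}$, so a small one has polynomial order.

\subsection{Linear recurrence sequences}\label{app:lrs}

Let $A$ be invertible with characteristic polynomial $f$. By the
Cayley--Hamilton Theorem, the rational sequence $v^TA^nx-c$ satisfies the
recurrence with characteristic polynomial $(X-1)f(X)$. The sequences
$n^j\mu^n$, where $\mu$ is a root of this polynomial and $j$ is less than its
multiplicity, form a basis of the solutions. So there is a unique expansion
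\[
v^TA^nx-c=\sum_{\mu,j}b_{\mu,j}\,n^j\mu^n ,
\]
and we set $b_{\mu,j}=0$ for larger $j$. Cramer's rule, applied to the
equations for $n=0,\ldots,m$, shows that the $b_{\mu,j}$ are algebraic of
polynomial height. By uniqueness, every automorphism $\sigma$ of $\overline\Q$
satisfies
\begin{equation}\label{eq:galois}
\sigma(b_{\mu,j})=b_{\sigma(\mu),j}.
\end{equation}

\section{Technical lemmas}

We use Baker's Theorem in the following form. It is the case of two numbers in
Matveev's bound~\cite{Mat00}, as stated in~\cite[Theorem~9.4]{BMS06}.

\begin{theorem}[Baker, Matveev]
There is an absolute constant $c_0$ with the following property. Let
$\alpha,\beta$ be non-zero elements of a number field of degree $D$ in
$\mathbb{C}$, with heights at most $H$, where $H\geq1$. If $n\geq2$ and
$\alpha^n\neq\beta$, then $|\alpha^n\beta^{-1}-1|\geq n^{-c_0D^5H^2}$.
\end{theorem}

In particular, if $\gamma$ and $z$ are small and $|\gamma|=1$, then
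\begin{equation}\label{eq:baker}
|\gamma^n-z|\geq n^{-\poly}
\qquad\text{whenever } n\geq2 \text{ and } \gamma^n\neq z .
\end{equation}
This is trivial for $z=0$, and otherwise follows because
$|z|\geq2^{-\poly}\geq n^{-\poly}$.

\begin{lemma}\label{lem:power}
Let $\alpha,\beta$ be small, with $\alpha$ neither zero nor a root of unity.
Then $\alpha^n\neq\beta$ for large $n$.
\end{lemma}

\begin{proof}
If $\alpha^n=\beta$ then $n\,h(\alpha)=h(\beta)\leq\poly$, so it suffices to
show that $h(\alpha)\geq2^{-\poly}$. If $|a_0|\geq2$ in~\eqref{eq:height}, then
$h(\alpha)\geq(\log2)/D$. Otherwise $\alpha$ is an algebraic integer, and by
Kronecker's Theorem some conjugate has $|\alpha_i|>1$. As $|\alpha_i|$ is
small, $|\alpha_i|\geq1+2^{-\poly}$, and~\eqref{eq:height} again gives the
bound.
\end{proof}

\end{document}
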